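\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\V}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}

\title[Multiple Hilbert transforms on nilpotent groups]{Multiple Hilbert transforms on nilpotent groups: sharp uniform estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $k$-parameter Hilbert transforms along polynomial maps into an arbitrary simply connected nilpotent Lie group. Take any semialgebraic family of maps, such as a single map or a full space of coefficients, and confine each variable to $N$ scales. We show that the supremum of the $L^p$ norms is either bounded or comparable to $N^\kappa$ for an integer $1\le\kappa\le k-1$. The exponent is the same for all $1<p<\infty$. It is the growth exponent of the euclidean multiplier on the frequencies allowed by the uncertainty principle of the group. This characterises uniform boundedness, and extends results of Vitturi and Wright and of Jeon, Kim and Oh for double Hilbert transforms on $\mathbb H^1$.
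\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected, simply connected nilpotent Lie group of step at most $r$, with Lie algebra $\g$. Convolutions on $G$ with kernels carried by polynomial surfaces are the basic examples of singular Radon transforms. For one-parameter Calder\'on--Zygmund kernels they are bounded on $L^p$, uniformly in the coefficients \cite{RS1}. With several parameters this fails, and one must ask which polynomials are admissible.

Fix a finite set $\Delta\subset\mathbb N_0^k\setminus\{0\}$, and let $\V_\Delta$ be the space of maps $P(t)=\sum_{\alpha\in\Delta}t^\alpha X_\alpha$ with $X_\alpha\in\g$. A \emph{box} $R\subset\R^k$ is a product of compact intervals, and $\ell(R)$ is its longest side. Write $\log|t|=(\log|t_1|,\dots,\log|t_k|)$ and $\frac{dt}{t}=\frac{dt_1\cdots dt_k}{t_1\cdots t_k}$. For $P\in\V_\Delta$ and a real polynomial $Q$, put
\[
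H_{P,R}f(x)=\int_{\log|t|\in R}f(x\exp P(t))\,\frac{dt}{t},\qquad
I_R(Q)=\int_{\log|t|\in R}e^{iQ(t)}\,\frac{dt}{t}.
\]
When $G$ is abelian, $I_R(\xi\circ P)$, $\xi\in\g^*$, is the multiplier of $H_{P,R}$.

In the abelian case, bounds which are uniform in the coefficients were obtained by Ricci and Stein \cite{RS2} and by Kim \cite{K}. Individual double Hilbert transforms along graphs were treated by Carbery, Wainger and Wright \cite{CWW1} and by Patel \cite{P}. With three parameters the answer can depend on the values of the coefficients \cite{CWW2}, and Kim and Song \cite{KS} record the problem for a general individual map as open. On the Heisenberg group, written in exponential coordinates, the following is known.

\begin{theorem*}[Vitturi--Wright \cite{VW}]
Let $G=\mathbb H^1$ and $P(s,t)=(s,t,Q(s,t))$, where $Q$ ranges over the polynomials with exponents in $\Delta$. The operators $H_{P,R}$ are bounded on $L^2$ uniformly in $Q$ and $R$ if and only if no element of $\Delta$ has two odd entries.
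\end{theorem*}

Jeon, Kim and Oh \cite{JKO} recently extended this to $1<p<\infty$, and characterised the individual $Q$ for which the global operator on $\mathbb H^1$ is bounded. Both papers use the Schr\"odinger representation. We treat every $G$, every $k$ and every semialgebraic family $\V\subset\V_\Delta$, and we find the exact order of growth of
\[
\omega_p(N)=\sup\{\|H_{P,R}\|_{L^p(G)\to L^p(G)}:\ P\in\V,\ \ell(R)\le N\}.
\]

A \emph{word} is a sequence $w=(\alpha^1,\dots,\alpha^j)$ of $1\le j\le r$ \emph{letters} from $\Delta$. Put $X_w=[X_{\alpha^1},[\dots,X_{\alpha^j}]]$ and $\deg w=\alpha^1+\dots+\alpha^j$. For $A\ge1$ let
\[
\Omega_A(P)=\{\xi\in\g^*:\ |\xi(X_w)|\le A\,|\xi(X_{\alpha^1})|\cdots|\xi(X_{\alpha^j})|\ \text{ for all }w\}.
\]
For graphs in $\mathbb H^1$ this is the region $|\xi_3|\le A|\xi_1\xi_2|$ singled out by the uncertainty principle (when $Q$ has no linear terms).

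A \emph{limit phase} of $\V$ is a limit of polynomials $t\mapsto\xi_\nu(P_\nu(\lambda_\nu t))$. Here $P_\nu\in\V$, the vector $\lambda_\nu\in(0,\infty)^k$ acts coordinatewise, and $\xi_\nu\in\Omega_A(P_\nu)$ for some fixed $A$.

If the endpoints of a box $R(\tau)$ are affine functions of $\tau$, then $I_{R(\tau)}(Q)$ is a polynomial in $\tau$ up to $o(1)$ as $\tau\to\infty$ (Lemma \ref{poly}). The \emph{order} of $Q$ is the largest degree that arises in this way, the zero polynomial having degree $0$. The order is at most $k-1$, because the integral in $t_1$ alone is bounded in terms of $\deg Q$ \cite{SW1}.

\begin{theorem}\label{main}
Let $\V\subset\V_\Delta$ be nonempty and semialgebraic, and let $\kappa$ be the largest order of a limit phase of $\V$. For every $1<p<\infty$ and every sufficiently large $A$, we have for $N\ge1$
\[
1+\omega_p(N)\ \sim\ N^\kappa\ \sim\ 1+\sup\{|I_R(\xi\circ P)|:\ P\in\V,\ \xi\in\Omega_A(P),\ \ell(R)\le N\}.
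\]
In particular, the following are equivalent.
\begin{enumerate}
\item[(a)] $\sup_{P\in\V}\sup_R\|H_{P,R}\|_{L^p\to L^p}<\infty$ for some $1<p<\infty$.
\item[(b)] The same holds for all $1<p<\infty$.
\item[(c)] For each $A$, the integrals $I_R(\xi\circ P)$ are bounded uniformly in $R$, $P\in\V$ and $\xi\in\Omega_A(P)$.
\end{enumerate}
\end{theorem}

For full spaces of coefficients, $\kappa$ is combinatorial. Call $E\subset\Delta$ \emph{odd} if every entry of $\sum_{\alpha\in E}\alpha$ is odd, and let $\sigma(\Delta)$ be the least cardinality of an odd subset. (If there is none, every $H_{P,R}$ vanishes by symmetry.)

\begin{theorem}\label{full}
{\rm(i)} If $G$ is nontrivial, $\Delta$ has an odd subset and $\V=\V_\Delta$, then $\kappa=k-\sigma(\Delta)$.

{\rm(ii)} Let $G=\mathbb H^d$ and $k=2d$, and let $\V$ consist of the graphs $(t,Q(t))$ where $Q$ has exponents in $\Delta$. Then $\kappa=k-\sigma(\Delta\cup\{e_1,\dots,e_k\})$. Thus uniform $L^p$ bounds hold if and only if no element of $\Delta$ has more than one odd entry.
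\end{theorem}

The case $d=1$, $p=2$ of the last sentence is the theorem quoted above. That theorem has a second part in \cite{VW}, on $L^2(\mathbb H^1)$ bounds for general product kernels. We rely on the dilation invariance of $dt/t$ and make no claim about other kernels.

\medskip
\noindent{\bf Notation.} Implicit constants, and constants called $C$ or $\theta>0$, may change from line to line. They may depend on $G$, $\Delta$, $\V$ and $p$. In upper bounds they never depend on $N$, $R$ or the choice of $P\in\V$.

\section{The work of Stein and Street and further results}

For small $t$, Stein and Street \cite{St,SS2,SS3} obtain $L^p$ bounds for all product kernels. Their hypothesis is that the coefficient of each mixed monomial is controlled by brackets of the coefficients of pure powers. Zhang \cite{Z} proved that such a condition is necessary in the real analytic setting if all kernels are to be allowed. For $dt/t$, parity supplies further cancellation. With two parameters we can say explicitly how parity and brackets combine.

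For $\alpha\in\Delta$ and $v\in\R^2$, let $V(\alpha,v)$ be the span of those $X_w$ for which
\begin{itemize}
\item either $v\cdot\deg w>v\cdot\alpha$,
\item or $v\cdot\deg w=v\cdot\alpha$ and some letter of $w$ is not parallel to $\alpha$.
\end{itemize}

\begin{theorem}\label{two}
Let $k=2$, $\V=\{P\}$ and $1<p<\infty$. The operators $H_{P,R}$ are uniformly bounded on $L^p(G)$ if and only if
\begin{equation}\label{bracket}
X_\alpha\in V(\alpha,v)\quad\text{for all $v\in\R^2$ and all $\alpha\in\Delta$ with two odd entries.}
\end{equation}
Otherwise $\omega_p(N)\sim N$ for large $N$.
\end{theorem}

Take $P=(s,t,Q)$ on $\mathbb H^1$, where $Q$ has no linear terms. The degrees of the nonzero central $X_w$ are the exponents of $Q$ and the point $(1,1)$. So \eqref{bracket} fails exactly when an exponent of $Q$ with two odd entries lies on a face of their convex hull which misses $(1,1)$ and is contained in a line through the origin. This is the criterion of \cite[Theorem A]{JKO}.

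Theorem \ref{main} also compares the group and euclidean problems in general.

\begin{corollary}
Let $\kappa_0$ be the exponent of $\V$ when the bracket of $\g$ is replaced by zero. Then $\kappa\le\kappa_0$, with equality if $\epsilon\V\subset\V$ for all $0<\epsilon<1$.
\end{corollary}

\begin{proof}
For the zero bracket, $\Omega_A(P)=\g^*$, which gives the inequality. Suppose $\xi(X_\alpha)\ne0$ whenever $X_\alpha\neq0$. Then $\xi/\epsilon\in\Omega_1(\epsilon P)$ for small $\epsilon$, and $(\xi/\epsilon)\circ(\epsilon P)=\xi\circ P$. Such $\xi$ are dense, so under the extra hypothesis the two problems have the same limit phases.
\end{proof}

\section{Initial reductions for the proof of Theorem \ref{main}}

Let $\mu$ be a compactly supported finite measure on a nilpotent Lie group. The $L^p$ norm of $f\mapsto\int f(xy)\,d\mu(y)$ is unchanged on passing to a closed subgroup carrying $\mu$. By transference \cite{CW}, it does not increase when $\mu$ is pushed forward by a homomorphism. The latter also holds for maximal operators of positive measures. As in \cite{RS1}, this lets us lift estimates to free nilpotent groups.

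A \emph{polynomial product} is a map
\[
\Gamma(y)=\exp P_1(y)\cdots\exp P_s(y),\qquad y\in\R^m,
\]
where the $P_i$ are $\g$-valued polynomials without constant terms, in disjoint groups of variables. Its \emph{coefficients} are those of the $P_i$. The constants in the next two lemmas depend only on $m,s,r,p$ and the degrees, and not on the group or the coefficients.

\begin{lemma}\label{max}
The operator $f\mapsto\sup_{\lambda\in(0,\infty)^m}\int_{[-1,1]^m}|f(x\Gamma(\lambda y))|\,dy$ is bounded on $L^p(G)$ for $1<p\le\infty$.
\end{lemma}

\begin{proof}
By transference we may work on the free group of step $r$ with one generator for each monomial. Stein and Street \cite{SS3}, extending Christ \cite{Ch2}, prove this bound for every real analytic family $\gamma_y(x)$ with $\gamma_0(x)=x$, provided $x$ and $\lambda$ are small. Left invariance removes the restriction on $x$. The dilations of $y$ extend to automorphisms of the free group, which removes the restriction on $\lambda$.
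\end{proof}

\begin{lemma}\label{smooth}
Let $\pi$ be a unitary representation of $G$, $B\subset[-3,3]^m$ a box, $\|a\|_{C^1}\lesssim1$, and $T=\int_B a(y)\pi(\Gamma(y))\,dy$. Let $0<\epsilon\le1$.
\begin{enumerate}
\item[(i)] If $Y$ is a linear combination, with scalars $O(\epsilon)$, of the coefficients of $\Gamma$ and their iterated brackets, then
\[
\|(\pi(\exp Y)-1)T\|+\|T(\pi(\exp Y)-1)\|\lesssim\epsilon^\theta.
\]
\item[(ii)] Suppose that $y_1$ occurs in $\Gamma$ only through one term $\pm\epsilon y_1Y$, where $Y$ is the coefficient of another monomial. Suppose also that $\int a1_B\,dy_1\equiv0$. Then $\|T\|\lesssim\epsilon^\theta$.
\end{enumerate}
\end{lemma}

The proof is in the appendix.

\section{Oscillatory integral estimates}

We identify $Q=\sum c_\alpha t^\alpha$ with $c\in\R^\Delta$, and write $u=\log|t|$ and
\[
I_\chi(c)=\int\chi(\log|t|)e^{iQ(t)}\,\frac{dt}{t}.
\]
Then $|I_\chi(c)|\le2^k\|\chi\|_1$. Moving the origin of $u$ to $u^0$ replaces $c_\alpha$ by $e^{\alpha\cdot u^0}c_\alpha$.

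A \emph{cell} is a box with sides at most $1$. A function has \emph{mass} at most $M$ if it equals a.e.\ a finite sum $\sum\lambda_B1_B$ over cells, with $\sum|\lambda_B|\le M$. Van der Corput's lemma in the form of \cite[Proposition 2.1]{SW2} gives, for a cell $B$, a point $u\in B$ and $\|a\|_{C^1}\lesssim1$,
\begin{equation}\label{vdc}
|I_{a1_B}(c)|\lesssim\Big(1+\max_\alpha|c_\alpha|e^{\alpha\cdot u}\Big)^{-\theta}.
\end{equation}

\subsection{Polynomial behaviour}
Let $S\subset\Delta$, $n\in\R^S$ and $R=\prod[a_j,b_j]$. These data define the hyperplanes $\alpha\cdot u=n_\alpha$, $u_j=a_j$ and $u_j=b_j$, with \emph{offsets} $x=(n,a,b)$. A \emph{circuit} is a linear relation of minimal support among their normals. We normalise it to have length one, ignore its overall sign, and view it as a linear form $\gamma(x)$.

There are finitely many circuits, they span all the relations, and their values are invariant under translations of $u$. One of them is $(b_j-a_j)/\sqrt2$.

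The signs of the $\gamma(x)$ determine the face lattice of the polytope
\[
\{u\in R:\ \alpha\cdot u\le n_\alpha\ \text{for all }\alpha\in S\}.
\]
While these signs are fixed, the vertices depend linearly on $x$. By triangulation, the volume is then a polynomial in $x$ of degree at most $k$.

\begin{lemma}\label{poly}
Let $\delta>0$ and $L\ge1$. Let $c$ have support $S$, with $|\log|c_\alpha||\le L$ on $S$. For large $\tau$, let $R(\tau)$ be a box with endpoints $x^0+\tau y$, where $|x^0|\le L$ and $|y|\le1$. Suppose that each circuit has $\gamma(0,y)=0$ or $|\gamma(0,y)|\ge\delta$. Then there is a polynomial $q_c$ of degree at most $k$ such that
\[
|I_{R(\tau)}(c)-q_c(\tau)|\le C_\delta e^{-\theta_\delta\tau}\qquad(\tau\ge C_\delta L).
\]
\end{lemma}

\begin{proof}
Let $\eta$ be a small multiple of $\delta$, let $T\ge C_\delta L$, and consider $T\le\tau\le4T$. On each orthant of $t$, the integrand in the variable $u$ is $\pm\prod_{\alpha\in S}f_\alpha(\alpha\cdot u)$, where $f_\alpha(h)=\exp(\pm ic_\alpha e^h)$.

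First multiply each $f_\alpha$ by a smooth cutoff equal to $1$ for $h\le\eta T$ and to $0$ for $h\ge\eta T+1$. By \eqref{vdc} this changes the integral by $O(T^ke^{-\theta(\eta T-L)})$. Next replace $f_\alpha$ by $1$ for $h\le-\eta T$, at a cost $O(T^ke^{L-\eta T})$.

The modified functions have the form $h\mapsto\int1_{h\le z}\,d\mu_\alpha(z)$ a.e., with finite measures $\mu_\alpha$ on $[-\eta T,\eta T+1]$. So the modified integral over the orthant is
\[
\pm\int\operatorname{vol}\{u\in R(\tau):\ \alpha\cdot u\le z_\alpha\ \text{for all }\alpha\in S\}\prod_\alpha d\mu_\alpha(z_\alpha).
\]
For each $z$, the sign of $\gamma(z,x^0)+\tau\gamma(0,y)$ is constant on $[T,4T]$, since $|\gamma(z,x^0)|<\delta T$. Hence $I_{R(\tau)}(c)$ is within $C_\delta e^{-\theta_\delta T}$ of a polynomial $q^T$ of degree at most $k$ on $[T,4T]$.

Comparing on $[2T,4T]$ gives $|q^T(\tau)-q^{2T}(\tau)|\le C_\delta(1+|\tau|/T)^ke^{-\theta_\delta T}$ for all $\tau$. Thus $q^{2^jT}$ converges as $j\to\infty$, and the limit has the stated property.
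\end{proof}

Every affine family of boxes satisfies the hypotheses for some $\delta$ and $L$, after rescaling $\tau$. The error is locally uniform among vectors $c$ with support $S$. Interpolating at $\tau,2\tau,\dots,(k+1)\tau$ and letting $\tau\to\infty$, we see that the coefficients of $q_c$ are continuous on that set of vectors.

\subsection{Reduction to a few cells}
Let $\cZ\subset\R^\Delta\times[1,\infty)$ be the closure of the set of pairs
\[
\big((\lambda^\alpha\xi(X_\alpha))_\alpha,\ A\big),\qquad P\in\V,\quad\lambda\in(0,\infty)^k,\quad\xi\in\Omega_A(P).
\]
It is semialgebraic and invariant under translations of $u$. Its projection to $\R^\Delta$ is the set of limit phases.

For $S'\subset\Delta$, let $\cZ_{S'}$ be the part of $\cZ$ where $c$ vanishes off $S'$. The \L ojasiewicz inequality \cite[Theorem 2.6.6 and Proposition 2.6.2]{BCR} gives, for $(c,A)\in\cZ$,
\begin{equation}\label{loj}
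\min\big(1,\operatorname{dist}((c,A),\cZ_{S'})\big)\le C(|c|+A)^C\Big(\sum_{\alpha\notin S'}|c_\alpha|\Big)^\theta.
\end{equation}
The distance to the empty set is $+\infty$. This is our only use of semialgebraicity.

Say that $c$ is \emph{$l$-adapted} to $n\in\R^S$ if $c$ has support $S$, if $|n_\alpha+\log|c_\alpha||\le l$ on $S$, and if $(c,A)\in\cZ$ for some $A\le e^l$.

\begin{proposition}\label{approx}
Let $n\in\R^S$, $l,N\ge1$ and $\ell(R)\le N$. There is a function $\chi$ of mass $\lesssim N^\kappa l^k$, supported within distance $N$ of $R$, such that
\[
|I_R(c)-I_\chi(c)|\lesssim N^\kappa e^{-l}
\]
for every $c$ which is $l$-adapted to $n$.
\end{proposition}

It is essential that $\chi$ does not depend on $c$.

\begin{proof}
Let $x$ be the offsets of $(n,R)$. We prove the following by induction on $J$: for every $0<\delta<1$, the proposition holds with constants depending on $J$ and $\delta$, provided fewer than $J$ circuits satisfy $|\gamma(x)|<\delta N$. This is vacuous for $J=0$, and for large $J$ it is the full statement.

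Assume it for $J$, and suppose that at most $J$ circuits satisfy $|\gamma(x)|<\delta N$. Call these circuits \emph{small}, and let $L$ be the maximum of $l$ and their values $|\gamma(x)|$. We shall choose, in this order, a large $K$, a small $\epsilon$, a small $\delta'$, a large $C_1$ and a small $\epsilon_1$. They depend only on $\Delta$, $\cZ$ and $\delta$.

If $l\ge\epsilon_1N$, take $\chi=1_R$. If $L\ge\epsilon_1N>l$, apply the inductive hypothesis with $\epsilon_1$ in place of $\delta$. So assume $L<\epsilon_1N$.

\smallskip
\emph{Step 1: subdivision.} Cut $R$ by coordinate hyperplanes into $O(\epsilon^{-k})$ boxes $B$ with $\ell(B)\le\epsilon N$. Each cut may be placed freely in an interval of length comparable to $\epsilon N$. Choose the cuts one after another. Keep each one away from the $O_\epsilon(1)$ positions at which a circuit involving it and earlier hyperplanes vanishes.

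For suitable $\delta'\le\delta$, every circuit of every $(n,B)$ is then either one of the original small circuits, or has modulus at least $\delta'N$. It suffices to treat one $B$. Translate so that $0\in B$.

\smallskip
\emph{Step 2: an exact local model.} By pigeonholing there is $D\in[\epsilon N,K^{\#\Delta}\epsilon N]$ such that each $|n_\alpha|$ is at most $D$ or at least $KD$. Note that $l\le D$.

If some $n_\alpha\le-KD$, then \eqref{vdc} gives $|I_B(c)|\lesssim D^ke^{-\theta(K-C)D}\lesssim e^{-l}$, and we take $\chi=0$. Otherwise let $S'=\{\alpha:|n_\alpha|\le D\}$. For $l$-adapted $c$, with its associated $A\le e^l$, we have
\[
|c|+A\lesssim e^{2D},\qquad|c_\alpha|\ge e^{-2D}\ \text{ on }S',\qquad|c_\alpha|\le e^{-(K-1)D}\ \text{ off }S'.
\]
By \eqref{loj} there is $(c',A')\in\cZ_{S'}$ within $e^{-K'D}$ of $(c,A)$, where $K'\to\infty$ as $K\to\infty$. For large $K$, the vector $c'$ is $2l$-adapted to $n|_{S'}$, and
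\[
|I_\chi(c)-I_\chi(c')|\lesssim e^{-2D}\|\chi\|_1\qquad\text{if $\chi$ is supported in }|u|\le C_0D.
\]
Here $C_0$ is a constant depending only on $\Delta$, fixed by Step 3 and independent of $K$.

This applies to $1_B$, which has $\|1_B\|_1\le D^k$. It therefore suffices to approximate $I_B(c')$, for all $c'$ that are $2l$-adapted to $n|_{S'}$, using one $\chi$ of the required mass supported in $|u|\le C_0D$. For small $\epsilon$ we have $C_0D\le N$, so the support condition of the proposition will hold.

\smallskip
\emph{Step 3: extrapolation.} Now let $x$ denote the offsets of $(n|_{S'},B)$, so that $|x|\le CD$. Write $x=x^0+y$, where $y$ is the orthogonal projection of $x$ on the common kernel of the small circuits of these data. Then $|x^0|\le CL$, and every other circuit has $|\gamma(y)|\ge\delta'N/2$.

A circuit involving only letters of $S'$ has modulus at most $CD<\delta N$, so it is small. Hence $y_\alpha=\alpha\cdot u^0$ for all $\alpha\in S'$, for some $|u^0|\le CD$. Move the origin to $u^0$. Now $y_\alpha=0$, $|y|\le CD\le N$, and $|\log|c'_\alpha||\le CL$ on $S'$.

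Let $B(\tau)$ have the endpoints given by $x^0+\tau y/N$, so that $B(N)=B$, and put $\tau_0=C_1L$. For $\tau\ge\tau_0$, the small circuits retain their values, while the others retain their signs and have modulus at least $L$. In particular $B(\tau)$ is a box.

Since $c'$ is a limit phase, Lemma \ref{poly} shows that $I_{B(\tau)}(c')$ is within $O(e^{-L})$ of a polynomial of degree at most $\kappa$ for $\tau\ge\tau_0$. For small $\epsilon_1$ we have $N\ge\tau_0$, and Lagrange's formula gives
\begin{equation}\label{lagrange}
I_B(c')=\sum_{h=1}^{\kappa+1}\lambda_hI_{B(h\tau_0)}(c')+O(N^\kappa e^{-l}),\qquad|\lambda_h|\lesssim(N/L)^\kappa.
\end{equation}
The $\lambda_h$ do not depend on $c'$. The boxes $B(h\tau_0)$ have sides at most $N'=C_2L$ and lie within $N'$ of $u^0$, where $C_2$ depends on $C_1$. For small $\epsilon_1$ we have $2N'\le D$.

If $L=l$, put $\chi_h=1_{B(h\tau_0)}$. If $L>l$, one of the original small circuits has modulus exactly $L$. Hence fewer than $J$ circuits of $(n|_{S'},B(h\tau_0))$ have modulus less than $L=N'/C_2$. The inductive hypothesis, applied with $N'$ and $2l$, then provides $\chi_h$.

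In both cases $\chi_h$ has mass $\lesssim L^\kappa l^k$ and is supported within $D$ of $u^0$, and $I_{\chi_h}(c')$ differs from $I_{B(h\tau_0)}(c')$ by $O(L^\kappa e^{-l})$. By \eqref{lagrange}, the function $\chi=\sum\lambda_h\chi_h$ has the required properties.
\end{proof}

Taking $n_\alpha=-\log|c_\alpha|$ and $l=1+\log A$, we obtain
\begin{equation}\label{scalar}
|I_R(c)|\lesssim N^\kappa(1+\log A)^k\qquad\text{for }(c,A)\in\cZ,\ \ell(R)\le N.
\end{equation}

\section{The proof of Theorem \ref{main} -- the main steps}

In this section we prove $\omega_p(N)\lesssim N^\kappa$. Fix $0\neq P\in\V$ and $R$ with $\ell(R)\le N$. Let $S=\{\alpha:X_\alpha\ne0\}$. Passing to a subgroup, we may assume that the $X_\alpha$ generate $\g$. Write $U(g)f(x)=f(xg)$.

\subsection{A decomposition in the coefficients}
Fix a real $\phi\in C_c^\infty(-1,1)$ with integral $1$, and put $\psi(y)=\phi(y)-e^{-1}\phi(y/e)$. For $n\in\mathbb Z^S$ define
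\[
T_n[\chi]=\iint\chi(\log|t|)\,U\Big(\exp\sum_{\alpha\in S}(t^\alpha+e^{n_\alpha}y_\alpha)X_\alpha\Big)\prod_{\alpha\in S}\psi(y_\alpha)\,dy\,\frac{dt}{t}.
\]
The sum of $T_n[1_R]$ over $n\in[-M,M]^S$ telescopes in each $n_\alpha$. One of the resulting terms tends to $H_{P,R}$ as $M\to\infty$. In each of the others, the argument of $U$ tends to infinity for almost every $y$. Testing against functions in $C_c(G)$, we see that it suffices to bound finite sums $\sum_nT_n[1_R]$.

For a word $w$ with letters in $S$, let $n_w$ be the sum of the corresponding $n_\alpha$. Define dual euclidean norms on $\g$ and $\g^*$ by
\[
|Y|_n^2=\min\Big\{\sum a_w^2:\ Y=\sum a_we^{n_w}X_w\Big\},\qquad|\xi|_n^2=\sum e^{2n_w}\xi(X_w)^2.
\]
By the Jacobi identity, $|[Y,W]|_n\lesssim|Y|_n|W|_n$, uniformly in $n$ and $P$.

We have $T_n[\chi]=\int U(\exp Y)\,d\mu(Y)$ for a measure $\mu$ on $\g$. Its euclidean Fourier transform is
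\[
\widehat\mu(\xi)=\int e^{i\xi(Y)}d\mu(Y)=I_\chi(\xi\circ P)\prod_{\alpha\in S}\widehat\psi\big(e^{n_\alpha}\xi(X_\alpha)\big).
\]

Suppose $\chi=1_B$ for a cell $B$ with lower corner $u$. Substituting $t_j=\pm e^{u_j}t_j'$ writes $T_n[1_B]$ as a sum of $2^k$ operators of the kind in Lemma \ref{smooth}. Their coefficients are $\pm e^{\alpha\cdot u}X_\alpha$ and $e^{n_\alpha}X_\alpha$.

\subsection{From the euclidean multiplier to the group}

\begin{lemma}\label{transfer}
Let $\chi$ have mass at most $M$, where $M\ge1$, and let $0<\varepsilon\le1$. If $|\widehat\mu(\xi)|\lesssim\varepsilon(1+|\xi|_n)$ on $\g^*$, then $\|T_n[\chi]\|_{2\to2}\lesssim M\varepsilon^\theta$.
\end{lemma}

\begin{proof}
Let $L\ge1$, and normalise Lebesgue measure on $\g$ by $|\cdot|_n$. Let $\varphi$ be a standard bump function of integral $1$ supported in $|W|_n\le1/L$, and put $V=\int\varphi(W)U(\exp W)\,dW$. Lemma \ref{smooth}(i), applied to each cell, gives
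\[
\|T_n[\chi](1-V)\|\lesssim ML^{-\theta}.
\]

Let $\Phi$ be a standard cutoff equal to $1$ for $|Y|_n\le L$ and supported in $|Y|_n\le2L$. Consider the measure $\mu_B$ coming from a single cell with corner $u$, and put $\rho=\max_\alpha e^{\alpha\cdot u-n_\alpha}$. It is supported in $|Y|_n\le C(1+\rho)$. For each $\zeta\in\g^*$,
\[
\Big\|\int e^{i\zeta(Y)}U(\exp Y)\,d\mu_B(Y)\Big\|\lesssim(1+\rho)^{-\theta}.
\]
This follows from Lemma \ref{smooth}(ii) on the group $G\times\R$, with $X_\alpha$ replaced by $(X_\alpha,\zeta(X_\alpha))$ and with the representation $(g,s)\mapsto e^{is}U(g)$.

Since $\|\widehat\Phi\|_1\lesssim1$, the same bound holds with $1-\Phi$ in place of $e^{i\zeta}$. Also $(1-\Phi)\mu_B=0$ unless $1+\rho\gtrsim L$. Thus $(1-\Phi)\mu$ contributes an operator of norm $O(ML^{-\theta})$.

It remains to estimate $\int\Phi(Y)U(\exp Y)V\,d\mu(Y)$. This is a group convolution with kernel
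\[
\mathcal K(W)=\int\Phi(Y)\,\varphi\big(\log(\exp(-Y)\exp W)\big)\,d\mu(Y),
\]
which is supported in $|W|_n\lesssim L^r$. The function integrated against $\mu$ is supported in $|Y|_n\le2L$, and its derivatives up to any fixed order are $O(L^C)$. Parseval's formula and the hypothesis give $|\mathcal K|\lesssim\varepsilon L^C$, and hence $\|\mathcal K\|_1\lesssim\varepsilon L^C$.

Altogether $\|T_n[\chi]\|\lesssim ML^{-\theta}+\varepsilon L^C$. Take $L$ to be a small negative power of $\varepsilon$.
\end{proof}

\subsection{Summation in $n$}
The next argument follows the scheme of Duoandikoetxea and Rubio de Francia \cite{DR}. It uses ordered products of one-dimensional Littlewood--Paley operators, as \cite{JKO} does on $\mathbb H^1$.

\begin{lemma}\label{sum}
For $n$ in a finite set, let $\chi_n$ have mass at most $M$, and suppose $\|T_n[\chi_n]\|_{2\to2}\lesssim M\varepsilon$, where $0<\varepsilon\le1$. Then $\|\sum_nT_n[\chi_n]\|_{p\to p}\lesssim M\varepsilon^\theta$ for $1<p<\infty$.
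\end{lemma}

\begin{proof}
Since $\sum_j\widehat\psi(e^js)=1$ for $s\ne0$, there is a function $\tilde\psi$, with Fourier transform in $C_c^\infty(\R\setminus\{0\})$, such that $\sum_j(\psi*\tilde\psi)^\wedge(e^js)=1$ for $s\neq0$.

Order $S$, and let $D_n$ be the product in this order of the operators
\[
\int\psi(y)\,U(\exp(ye^{n_\alpha}X_\alpha))\,dy.
\]
Define $\tilde D_n$ in the same way with $\tilde\psi$ and the opposite order. Then $\sum_nD_n\tilde D_n=1$ on $L^q$ for $1<q<\infty$, where the innermost index is summed first. Iterating the Hilbert-valued Littlewood--Paley inequality on cosets of the groups $\exp\R X_\alpha$ gives
\begin{equation}\label{LP}
\Big\|\Big(\sum_n|\tilde D_nf|^2\Big)^{1/2}\Big\|_q\lesssim\|f\|_q.
\end{equation}

For $a,b\in\mathbb Z^S$, put $W_n^{a,b}=D_{n+a}^*T_n[\chi_n]D_{n+b}$. Then
\[
\Big\langle\sum_nT_n[\chi_n]f,g\Big\rangle=\sum_{a,b}\sum_n\big\langle W_n^{a,b}\tilde D_{n+b}f,\ \tilde D_{n+a}g\big\rangle.
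\]
For each $\alpha$, three variables of integration in $W_n^{a,b}$ carry the mean zero weight $\psi$. Up to sign, their coefficients are $e^{n_\alpha+a_\alpha}X_\alpha$, $e^{n_\alpha}X_\alpha$ and $e^{n_\alpha+b_\alpha}X_\alpha$. Apply Lemma \ref{smooth}(ii) on each cell to the smallest and the largest of these. Together with the hypothesis, this gives
\[
\|W_n^{a,b}\|_{2\to2}\lesssim M\min\big(\varepsilon,e^{-\theta(|a|+|b|)}\big).
\]

The $W_n^{a,b}$, and their adjoints, are dominated by $CM$ times a maximal operator from Lemma \ref{max}, uniformly in $n,a,b$. Hence $(f_n)\mapsto(W_n^{a,b}f_n)$ has norm $O(M)$ on $L^q(\ell^\infty)$ and, by duality, on $L^q(\ell^1)$. It therefore has norm $O(M)$ on $L^q(\ell^2)$, for all $1<q<\infty$.

Interpolating with $L^2(\ell^2)$ gives the bound $M\varepsilon^\theta e^{-\theta(|a|+|b|)}$ on $L^p(\ell^2)$. Now use \eqref{LP} and sum over $a$ and $b$.
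\end{proof}

\subsection{The upper bound}
For integers $l\ge1$, let $\chi_{n,l}$ be given by Proposition \ref{approx}. We may take $\chi_{n,l}=1_R$ for $l\ge N$. Put $\chi_{n,0}=0$ and
\[
\beta_{n,l}=N^{-\kappa}(\chi_{n,l}-\chi_{n,l-1}).
\]
Then $1_R=N^\kappa\sum_l\beta_{n,l}$, and $\beta_{n,l}$ has mass $\lesssim l^k$. We estimate $\widehat\mu$ for $\chi=\beta_{n,l}$.

Given $\xi$, let $z=\min(1,\min_{\alpha\in S}e^{n_\alpha}|\xi(X_\alpha)|)$. The product of the factors $\widehat\psi$ is $O(z)$, so assume $z>0$. Put $A=(1+|\xi|_n)z^{-r}$. Then $\xi\in\Omega_A(P)$, and $\xi\circ P$ is $j$-adapted to $n$ whenever $j\ge1$ and $e^j\ge A$.

Thus $|I_{\beta_{n,l}}(\xi\circ P)|\lesssim e^{-l}$ if $l\ge2$ and $A\le e^{l-1}$. Otherwise we use the trivial bound $O(l^k)$. In either case the integral is $O(l^k(Ae^{-l})^{1/r})$, and so
\[
|\widehat\mu(\xi)|\lesssim z\,l^k(Ae^{-l})^{1/r}\lesssim e^{-l/(2r)}(1+|\xi|_n).
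\]
Lemmas \ref{transfer} and \ref{sum} give $\|\sum_nT_n[\beta_{n,l}]\|_{p\to p}\lesssim l^ke^{-\theta l}$. Summing over $l$ proves $\omega_p(N)\lesssim N^\kappa$.

\section{The conclusion of the proof of Theorem \ref{main}}

For the lower bound we pass to a limit of quotients of a free group.

\begin{lemma}\label{limit}
Let $P_\nu\in\V$, $\lambda_\nu\in(0,\infty)^k$, $\xi_\nu\in\g^*$ and $S\subset\Delta$. Write $P_\nu(\lambda_\nu t)=\sum t^\alpha Y_\alpha^\nu$. Suppose that $\xi_\nu(Y_w^\nu)$ converges for every word $w$, with limit zero if $w$ has a letter outside $S$.

Then there are a nilpotent Lie algebra $\mathfrak q$, elements $Y_\alpha\in\mathfrak q$ $(\alpha\in S)$ and $\eta\in\mathfrak q^*$ with $\eta(Y_\alpha)=\lim\xi_\nu(Y^\nu_\alpha)$, such that
\begin{equation}\label{test}
\Big|\int_{\log|t|\in R}F\Big(\sum_{\alpha\in S}t^\alpha Y_\alpha\Big)\frac{dt}{t}\Big|\le C_F\,\omega_p(\ell(R))
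\end{equation}
for every Schwartz function $F$ on $\mathfrak q$ and every box $R$.
\end{lemma}

\begin{proof}
Let $\mathfrak f$ be free of step $r$ on generators $E_\alpha$, $\alpha\in\Delta$. Let $\mathfrak k_\nu$ be the kernel of the homomorphism $\rho_\nu:E_\alpha\mapsto Y_\alpha^\nu$. Along a subsequence, $\mathfrak k_\nu$ converges in a Grassmannian to an ideal $\mathfrak k$.

On the group of $\mathfrak f/\mathfrak k_\nu$, the transform along $\sum t^\alpha E_\alpha$ over $R$ has the same norm as $H_{P_\nu,R+\log\lambda_\nu}$. This is at most $\omega_p(\ell(R))$.

Identify all these quotients with a fixed linear complement of $\mathfrak k$. The group laws converge, and Lebesgue measure is a Haar measure for each of them. Testing against continuous compactly supported functions, we obtain the same bound for $\mathfrak f/\mathfrak k$.

By transference the bound holds for $\mathfrak q=\mathfrak f/(\mathfrak k+\mathfrak i)$, where $\mathfrak i$ is the ideal generated by the $E_\alpha$ with $\alpha\notin S$. Let $Y_\alpha$ be the image of $E_\alpha$. The functional $\lim\xi_\nu\circ\rho_\nu$ annihilates $\mathfrak k+\mathfrak i$, and so defines $\eta$.

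Finally, identify $\mathfrak q$ with its group and let $\mathcal L$ be a right invariant elliptic Laplacian. For large $M$, cutting off a local fundamental solution gives $\delta_e=\mathcal L^Mh_1+h_2$ with $h_1,h_2\in C_c$. Hence
\[
F(y)=\int(\mathcal L^MF)(xy)h_1(x)\,dx+\int F(xy)h_2(x)\,dx.
\]
The integral in \eqref{test} is thus a sum of two pairings of our operator with fixed functions in $L^p$ and $L^{p'}$.
\end{proof}

There is nothing more to prove if $\kappa=0$, in view of \eqref{scalar}. Suppose $\kappa\ge1$. Choose a limit phase $c$, with support $S$, and an affine family $R(\tau)$ for which $q_c$ has degree $\kappa$.

In a sequence defining $c$ we have $\xi_\nu\in\Omega_A(P_\nu)$. So $\xi_\nu(Y_w^\nu)$ is bounded, and tends to zero if $w$ has a letter outside $S$. Lemma \ref{limit} therefore applies to a subsequence. Take
\[
F(Y)=\int e^{i\zeta(Y)}\varphi(\zeta)\,d\zeta,
\]
where $\varphi$ is a smooth probability density on $\mathfrak q^*$ supported very near $\eta$.

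For $R=R(\tau)$, the integral in \eqref{test} is an average of $I_{R(\tau)}(c')$ over vectors $c'$ near $c$ with support $S$. By Lemma \ref{poly} it equals a polynomial in $\tau$, up to $o(1)$. The coefficient of $\tau^\kappa$ in this polynomial is nonzero, by the continuity noted after that lemma. Since $\ell(R(\tau))\lesssim\tau$, we get $\omega_p(N)\gtrsim N^\kappa$ for large $N$.

For this $A$ and all larger ones, the scalar supremum in Theorem \ref{main} is at least $|I_{R(\tau)}(c)|$ whenever $\ell(R(\tau))\le N$, by continuity and dilation invariance. So it too is $\gtrsim N^\kappa$ for large $N$. The matching upper bound is \eqref{scalar}. This proves Theorem \ref{main}. \qed

\section{The conclusion of the proofs of Theorems \ref{full} and \ref{two}}

Expanding the exponential and summing over the orthants gives
\begin{equation}\label{parity}
I_R(c)=2^k\sum_{E\text{ odd}}\int_R\prod_{\alpha\in E}i\sin(c_\alpha e^{\alpha\cdot u})\prod_{\alpha\notin E}\cos(c_\alpha e^{\alpha\cdot u})\,du.
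\end{equation}

\subsection{Proof of Theorem \ref{full}}
Let $\Delta'=\Delta$ in case (i), and $\Delta'=\Delta\cup\{e_1,\dots,e_k\}$ in case (ii). Put $\sigma=\sigma(\Delta')$.

The phases $\xi\circ P$ with $\xi\in\Omega_1(P)$ are dense in $\R^{\Delta'}$. In case (i), take all the $X_\alpha$ on one line. In case (ii), let $c$ have nonzero linear coefficients. Give $\xi$ these horizontal components and a small central component $\epsilon$, and let $\epsilon Q$ be the nonlinear part of $c$. It therefore suffices to show that
\[
\sup\{|I_R(c)|:\ c\in\R^{\Delta'},\ \ell(R)\le N\}\sim N^{k-\sigma}\quad\text{for large }N.
\]

The upper bound is a familiar euclidean computation (compare \cite{K,KS}). A minimal odd set is linearly independent modulo $2$, and hence over $\R$. For a cell $B$ with corner $u$, put $z_\alpha=|c_\alpha|e^{\alpha\cdot u}$. The geometric mean of \eqref{vdc} and the bound from \eqref{parity} gives
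\[
|I_B(c)|\lesssim\sum_{E\text{ minimal odd}}\ \prod_{\alpha\in E}\min(z_\alpha,z_\alpha^{-1})^\theta.
\]
Summing over the cells of a unit grid in $R$ gives $O(N^{k-\sigma})$.

Conversely, let $E$ be odd with $\sigma$ elements, and let $c$ be supported in $E$. Only one term of \eqref{parity} survives. Average it against $\prod_{\alpha\in E}e^{-c_\alpha}dc_\alpha$ over $c_\alpha>0$. For $R=[-N/2,N/2]^k$, the average has modulus
\[
2^k\int_R\prod_{\alpha\in E}\frac{1}{2\cosh(\alpha\cdot u)}\,du\gtrsim N^{k-\sigma}.
\]

For the last assertion of (ii), suppose $\alpha$ has at least two odd entries. Then $\{\alpha\}\cup\{e_j:\alpha_j\text{ even}\}$ is odd and has fewer than $k$ elements. If there is no such $\alpha$, every odd set has at least $k$ elements. \qed

\subsection{Proof of Theorem \ref{two}}
Assume \eqref{bracket}. First let $c$ be a limit phase whose support $S$ lies on a line through the origin. Let $\xi_\nu$ and $\lambda_\nu=e^{u_\nu}$ be a defining sequence. We claim that no $\alpha\in S$ has two odd entries.

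Suppose $\alpha$ does. Along a subsequence, each $u_\nu\cdot(\deg w-\alpha)$ is bounded, or tends to $+\infty$, or tends to $-\infty$. Project $u_\nu$, for one large $\nu$, on the orthogonal complement of those vectors $\deg w-\alpha$ for which it is bounded. This gives $v$ such that $v\cdot(\deg w-\alpha)$ is zero, positive or negative in the three respective cases.

Write $X_\alpha=\sum a_wX_w$, using the words which define $V(\alpha,v)$. Then
\[
\lambda_\nu^\alpha\xi_\nu(X_\alpha)=\sum a_w\,e^{-u_\nu\cdot(\deg w-\alpha)}\,\lambda_\nu^{\deg w}\xi_\nu(X_w)\longrightarrow0.
\]
Indeed, $\lambda_\nu^{\deg w}\xi_\nu(X_w)$ is bounded, and tends to zero if $w$ has a letter outside $S$. This contradicts $c_\alpha\ne0$ and proves the claim.

The elements of $S$ are multiples of one primitive vector, so $S$ has no odd subset. By \eqref{parity}, $I_R(c)=0$ for all $R$.

Now fix any limit phase $c$ and a unit vector $v$. If $\alpha\cdot v>0$ for some $\alpha$ in the support of $c$, then by \eqref{vdc} the integrals $I_B(c)$ decay exponentially for cells $B$ in a narrow cone about $v$. Otherwise
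\[
c^v=\lim_{\tau\to\infty}(e^{\tau\alpha\cdot v}c_\alpha)_\alpha
\]
is a limit phase supported in $v^\perp$. Then $I_B(c)=I_B(c)-I_B(c^v)$ again decays exponentially in such a cone. By compactness of the circle, $\sup_R|I_R(c)|<\infty$. Hence $\kappa=0$.

Conversely, suppose \eqref{bracket} fails for $\alpha$ and $v$. Choose $\xi$ vanishing on $V(\alpha,v)$ with $\xi(X_\alpha)=1$. Lemma \ref{limit} applies with
\[
\lambda_\nu=e^{\nu v},\qquad\xi_\nu=e^{-\nu v\cdot\alpha}\xi,\qquad S=\Delta\cap\R\alpha.
\]
Let $\beta$ be the primitive vector in the direction of $\alpha$. It has odd entries, and $\alpha$ is an odd multiple of it. Thus $\eta(\sum_{\alpha'\in S}t^{\alpha'}Y_{\alpha'})=h(t^\beta)$, where $h$ is a polynomial which is not even and has $h(0)=0$.

There is $F_0\in C_c^\infty(\R\setminus\{0\})$ with $\int F_0(h(z))\,dz/z\ne0$. This is clear if $h$ has odd degree. If the degree is even, consider the two real roots $z_\pm(x)$ of $h(z)=x$, for large $x$ in the range of $h$. The image of $dz/z$ under $h$ has density $\pm\frac{d}{dx}\log|z_+/z_-|$ there. If this vanished identically, the ratio $|z_+/z_-|$ would equal its limit $1$, and $h$ would be even.

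In \eqref{test} take $R=[-N,N]^2$, and let $F$ be $F_0\circ\eta$ times a cutoff. Choose the cutoff equal to $1$ on the bounded part of the curve $\sum t^{\alpha'}Y_{\alpha'}$ where $F_0\circ\eta\neq0$. The integral becomes
\[
2\int_R\big[F_0(h(e^{\beta\cdot u}))-F_0(h(-e^{\beta\cdot u}))\big]\,du.
\]
After division by $N$, this tends to a positive multiple of $\int F_0(h(z))\,dz/z$. So $\omega_p(N)\gtrsim N$ for large $N$, and $\kappa=1$. \qed

\section{Appendix -- proof of Lemma \ref{smooth}}

We use the iterated convolution method of Christ \cite{Ch1} and of Ricci and Stein \cite{RS1}.

(i) Composing $\pi$ with a homomorphism, we may assume that $G$ is free of step $r$, with one generator for each monomial. Then $\Gamma$ is a fixed map and $|Y|\lesssim\epsilon$.

The subgroup generated by the image of $\Gamma$ is path connected, and hence a Lie subgroup. It contains each $\exp P_i(y)$, so it is all of $G$. By the theorems of Baire and Sard, there is a power of two $j$ such that
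\[
\Psi(y^1,\dots,y^{2j})=\Gamma(y^1)\Gamma(y^2)^{-1}\cdots\Gamma(y^{2j-1})\Gamma(y^{2j})^{-1}
\]
has surjective differential at some point.

A polynomial map with this property transports a $C^1$ density $b$, supported in a fixed ball, to a density $h$ satisfying
\[
\|h(\cdot+z)-h\|_1\lesssim\|b\|_{C^1}|z|^\theta;
\]
see \cite[Section 7]{CNSW}. By mollification, the same holds for small group translations, with a smaller $\theta$.

Our density is a product of factors $a1_B$ and their conjugates. It is within $O(\delta)$ in $L^1$ of a function with $C^1$ norm $O(\delta^{-1})$. Put $D=\pi(\exp Y)-1$. We obtain $\|D(TT^*)^j\|\lesssim\delta+\delta^{-1}\epsilon^\theta$, and we choose $\delta=\epsilon^{\theta/2}$. Since
\[
\|DT\|^2\le2\|DTT^*\|\qquad\text{and}\qquad\|D(TT^*)^i\|^2\le2\|D(TT^*)^{2i}\|,
\]
the bound for $DT$ follows. Applying it to $T^*$ gives the bound for $TD$.

(ii) Let $\Gamma_0$ be $\Gamma$ with the term $\pm\epsilon y_1Y$ deleted. By the Campbell--Hausdorff formula, $\Gamma_0(y)\Gamma(y)^{-1}=\exp W(y)$, where $W(y)$ is a combination, with scalars $O(\epsilon)$, of the coefficients of $\Gamma_0$ and their brackets. Since $\Gamma_0$ does not depend on $y_1$, the cancellation of $a1_B$ gives
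\[
T^*=\int_B\overline{a(y)}\,\pi(\Gamma_0(y))^{-1}\big(\pi(\exp W(y))-1\big)\,dy.
\]
Part (i) now yields $\|T^*T\|\lesssim\epsilon^\theta$. \qed

\end{document}
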